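\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{frontmatter}
\title{Honeycomb webs of localized waves in the $n$-component coupled derivative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mixed solutions of every order $N$ of the $n$-component derivative nonlinear Schr\"odinger equations are constructed on an arbitrary plane wave, with characteristic roots of arbitrary multiplicities $m_j$. Under an explicit generic condition, they are resolved into rogue waves and elementary waves on the whole $(x,t)$ plane, with uniform error bounds. Each solution is organized by a planar web. The cell of a multiple root can hold a rational rogue wave. An edge carries $N$ breathers or solitons, whose logarithmic spacing is proportional to $2+|m_i-m_j|$. For large separation parameters, a trivalent vertex opens into a honeycomb with $N^2$ resonant junctions and $(N-1)(N-2)/2$ congruent hexagons. Conversely, every web with $\sum m_j\le n+1$ occurs, up to a Galilean change of coordinates. The six types of Xu and Chen correspond to the empty web and to a single line.
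\end{abstract}
\end{frontmatter}

\section{Introduction}

Solitons, breathers and rogue waves (RWs) are the basic localized waves of integrable envelope equations. Their higher-order versions arise when a Darboux transformation (DT) is repeated at one eigenvalue. For the scalar nonlinear Schr\"odinger (NLS) equation on a zero background, Schiebold \cite{Sch} proved that such a solution splits into solitons moving along logarithmic curves.

Coupled systems allow further interactions. A RW can coexist with a soliton or a breather, as Baronio et al.\ found in the Manakov system \cite{Bar}. Higher-order and multi-component versions were given in \cite{MQG,Weng}. Two vector breathers can also fuse into a third. Gelash and Raskovalov described this resonance by first-order solutions of the Manakov system \cite{GR}, and Bo and Wang did so for the coupled Hirota equations \cite{BW}.

We consider the $n$-component coupled derivative NLS (DNLS) equations
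\begin{equation}\label{dnls}
\ii q_t+q_{xx}-\tfrac{2\ii}{3}\epsilon\,(|q|^2q)_x=0,\qquad q=(q_1,\dots,q_n),\quad\epsilon=\pm1,
\end{equation}
which model polarized Alfv\'en waves and ultrashort pulses. The two-component system is due to Morris and Dodd \cite{MD}, and its DT to Ling and Liu \cite{LL}. Xu and Chen \cite{XC} took $n=3$, equal background wavenumbers and one double characteristic root. They computed the first-order mixed solution, plotted the second-order one, and sorted both into six types. Lin and Ling \cite{LinL} gave an $N$-fold determinant formula for every $n$ and determined RW patterns for a single root of multiplicity $n+1$, following the NLS case \cite{ZLY}. For the Manakov system, Deng, Lin and Ling \cite{DLL} recently combined two different RW patterns by using two eigenvalues. We know of no description of the higher-order solutions in which several roots of arbitrary multiplicities interact at one eigenvalue.

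This paper gives that description for all $n$ and all orders $N$. The growth rates of the eigenfunctions define a planar web, and Theorem~\ref{main} approximates the solution near every nondegenerate point of the plane and at infinity. The consequences are as follows: (1) different RWs can occupy different cells; (2) each edge carries a train of $N$ waves with explicit positions and phases; (3) each trivalent vertex opens into a honeycomb with $N^2$ fusions and fissions (Theorem~\ref{honey}). We also prove that all webs and multiplicities permitted by the size of the Lax pair occur (Theorem~\ref{real}).

The method of reading a web from the dominant terms of a tau function comes from the theory of KP line solitons \cite{BK,DM,KW}, and the name honeycomb is that of Knutson and Tao \cite{KT}. Here the hexagons come from only three exponentials, and are created by the polynomial factors of the repeated eigenvalue.

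Section 2 puts the DT into the form that we need. Section 3 constructs, resolves and classifies the mixed solutions. Section 4 states the conclusions and the limits of the results.

\section{Darboux transformation for the $n$-component DNLS equations}

The reflection $x\to-x$ changes the sign of $\epsilon$, so let $\epsilon=-1$ and $q=\sqrt3\,u$. Then \eqref{dnls} reads
\begin{equation}\label{eq}
u_t=(\ii u_x-2\rho u)_x,\qquad \rho=uu^\dagger .
\end{equation}
For a row $\phi$ of length $N$, an $n\times N$ matrix $g$ and a constant $N\times N$ matrix $\Gamma$, consider
\begin{equation}\label{lax}
\begin{aligned}
\phi_x\Gamma&=-\ii\phi+ug,& g_x&=-u^\dagger\phi,\\
\phi_t&=\ii\phi_{xx}-2\rho\phi_x,\qquad& g_t&=(\ii u_x^\dagger+2\rho u^\dagger)\phi-\ii u^\dagger\phi_x .
\end{aligned}
\end{equation}
For $N=1$ and $\Gamma=w=1/(3\lambda^2)$, this is the Lax pair of \cite{XC} with $\Phi=e^{\ii\lambda^2x}(\phi,\sqrt3\lambda g^T)^T$.

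Suppose that $\Gamma$ has a single eigenvalue $w_0\notin\mathbb R$. The map $\mathcal S(Y)=Y\Gamma-\Gamma^\dagger Y$ is then invertible, and we define $M$ and $\tau$ by
\begin{equation}\label{syl}
\mathcal S(M)=-g^\dagger g-\Gamma^\dagger\phi^\dagger\phi,\qquad \tau=\det M.
\end{equation}
The next proposition is the DT of \cite{LL,GLL,LinL}, written with a matrix eigenvalue as in Sakhnovich's method \cite{Sak}. A Jordan block $\Gamma$ gives the generalized $N$-fold DT used in \cite{XC}. We include a direct proof.

\begin{proposition}\label{DT}
(a) For any $\phi$ and $g$, we have $\tau\ne0$ unless $\phi$ and $g$ annihilate a common eigenvector of $\Gamma$.

(b) If \eqref{eq} and \eqref{lax} hold and $\tau\neq0$, then
\begin{equation}\label{new}
\tilde u=u+(\phi M^{-1}g^\dagger)_x=(-1)^N\frac{\bar\tau}{\tau}\,(u+\phi_xM^{-1}g^\dagger)
\end{equation}
solves \eqref{eq}.
\end{proposition}

\begin{proof}
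(a) Equation \eqref{syl} and its adjoint give $\mathcal S(M+M^\dagger)=\mathcal S(\phi^\dagger\phi)$. Hence
\begin{equation}\label{alg}
M+M^\dagger=\phi^\dagger\phi,\qquad M\Gamma+\Gamma^\dagger M^\dagger=-g^\dagger g.
\end{equation}
If $Mc=0$, the first identity gives $\phi c=0$ and $M^\dagger c=0$. The second then gives $gc=0$ and $M\Gamma c=0$. So $\ker M$ is $\Gamma$-invariant and is annihilated by $\phi$ and $g$.

(b) We first show that
\[
M_x=\phi^\dagger\phi_x,\qquad M_t=\phi^\dagger\phi_t-\ii\phi_x^\dagger\phi_x .
\]
Differentiating \eqref{syl} in $x$ gives $\mathcal S(M_x)=\mathcal S(\phi^\dagger\phi_x)$. Differentiating in $t$ gives $\mathcal S(\phi^\dagger\phi_t-\ii\phi_x^\dagger\phi_x-M_t)=Y+Y^\dagger$, where by \eqref{lax}
\[
Y=\phi^\dagger\phi_t\Gamma-\ii\phi_x^\dagger\phi_x\Gamma+g_t^\dagger g=\phi^\dagger\phi_x-\phi_x^\dagger\phi+\ii\rho\phi^\dagger\phi=-Y^\dagger .
\]
Put $\psi=\phi M^{-1}$, $v=\phi_xM^{-1}$, $a=v\phi^\dagger=\tau_x/\tau$ and $\sigma=1-\psi\phi^\dagger$. By \eqref{alg}, $\sigma=\det(-M^\dagger)/\tau=(-1)^N\bar\tau/\tau$. We have $\psi_x=\sigma v$, which proves the second equality in \eqref{new}. Moreover,
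\[
\sigma_x=-\sigma a-\psi\phi_x^\dagger,\quad
\psi_t=\sigma\phi_tM^{-1}+\ii(\psi\phi_x^\dagger)v,\quad
\psi_{xx}=\sigma\phi_{xx}M^{-1}+(\sigma_x-\sigma a)v .
\]
Thus $\psi_t-\ii\psi_{xx}+2\tilde\rho\psi_x=0$, where $\tilde\rho=\rho+\ii\sigma_x/\sigma=\rho+\ii(\bar a-a)$. For $\Pi=\psi g^\dagger$ it follows that
\[
\Pi_t-\ii\Pi_{xx}+2\tilde\rho\,\Pi_x=[2(\rho-\tilde\rho)(1-\sigma)-2\ii\sigma_x]u=2(\rho-\tilde\rho)u.
\]
Adding the $x$-derivative of this equation to \eqref{eq} gives $\tilde u_t=(\ii\tilde u_x-2\tilde\rho\tilde u)_x$. Finally, $ug=vM\Gamma+\ii\phi$ and \eqref{alg} give $|\tilde u|^2=|u+vg^\dagger|^2=\rho+\ii(\bar a-a)=\tilde\rho$.
\end{proof}

\section{Higher-order mixed interactions and their webs}

After components with equal wavenumbers are grouped, every nonzero plane wave has the form
\begin{equation}\label{seed}
u_0=\sum_{\mu=1}^{n'}a_\mu e^{\ii\theta_\mu},\quad \theta_\mu=k_\mu X-k_\mu^2t,\quad X=x-2At,\quad A=\sum_\mu|a_\mu|^2 .
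\end{equation}
Here $n'\le n$, the $k_\mu$ are distinct real numbers, and the $a_\mu$ are nonzero, mutually orthogonal rows. Set
\[
E(\chi)=e^{\ii\chi X-\ii\chi^2t},\quad
G(\chi)=\ii\sum_\mu\frac{a_\mu^\dagger e^{-\ii\theta_\mu}}{\chi-k_\mu},\quad
R(\chi)=\frac1\chi\Big(\sum_\mu\frac{|a_\mu|^2}{\chi-k_\mu}-1\Big).
\]
Substitution shows that $(\phi,g)=(E,GE)$ solves \eqref{lax} with $u=u_0$ and $\Gamma=w=R(\chi)$.

Fix $w_0\notin\mathbb R$. Let $\chi_1,\chi_2,\dots$ be the distinct roots of the characteristic equation $R(\chi)=w_0$, with multiplicities $m_1\le m_2\le\cdots$. Since $R$ is real, $\chi_i\ne\bar\chi_j$ for all $i,j$. We call a neighbourhood of $\chi_j$ \emph{sheet} $j$. On it,
\[
\chi=\chi_j+s,\qquad w=w_0+b_js^{m_j}+\cdots,\qquad b_j\ne0 .
\]
If $n'<n$, fix a unit column $h$ with all $a_\mu h=0$. Then $(0,h)$ solves \eqref{lax} for every $w$. We assign it to an extra sheet $0$, with $w=w_0+s$ and $m_0=b_0=1$. As $\deg R\le n'+1$, in all cases
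\begin{equation}\label{count}
\sum_jm_j\le n+1 .
\end{equation}

Choose a nonempty set $J$ of sheets, real numbers $\kappa_j,X_j,t_j$, and analytic germs $c_j(s)$ with $c_j(0)=1$. Let $\Lambda\ge1$ and $|C_j|=e^{\Lambda\kappa_j}$. Put $f_0=Z_0=C_0$ and $L_0=0$, and for $j\ge1$ put
\begin{equation}\label{data}
\begin{gathered}
f_j(s)=Z_j\,c_j(s)\,e^{L_js-\ii T_js^2},\qquad Z_j=C_jE(\chi_j),\\
T_j=t-\Lambda t_j,\qquad L_j=\ii(X-\Lambda X_j-2\chi_jT_j).
\end{gathered}
\end{equation}
Thus $f_j$ is $E(\chi_j+s)$ times an arbitrary nonvanishing germ independent of $x,t$. Every such choice is already obtained with $\Lambda=1$. Increasing $\Lambda$ separates the weights $C_j$ and the \emph{centres} $\Lambda(X_j,t_j)$. The weights generalize the disturbing coefficients of \cite{XC}.

Let $\mathcal H$ be the space of tuples $\omega=(\omega_j)_{j\in J}$ of principal parts at $s=0$, with pole order at most $Nm_j$ on sheet $j$. Its basis vectors are written $s_j^{-k}$. Analytic germs act on $\mathcal H$ by multiplication, with the regular part discarded. Define
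\[
\phi(\omega)=\sum_{j\ge1}\Res\omega_j,\quad
\phi'(\omega)=\sum_{j\ge1}\Res\ii\chi\omega_j,\quad
g(\omega)=\sum_{j\ge1}\Res G\omega_j+h\Res\omega_0 .
\]
We also define a form $K$, conjugate-linear in its first argument. For $i,j\ge1$, $K(s_i^{-k},s_j^{-l})$ is the coefficient of $(\eta-\bar\chi_i)^{k-1}(\chi-\chi_j)^{l-1}$ in $\chi/(\chi-\eta)$. For $i=j=0$, it is the coefficient of $(v-\bar w_0)^{k-1}(w-w_0)^{l-1}$ in $1/(v-w)$. It vanishes otherwise. The identities $h^\dagger G=0$ and
\[
(R(\chi)-R(\eta))\frac{\chi}{\chi-\eta}=-G(\bar\eta)^\dagger G(\chi)-R(\eta)
\]
imply
\begin{equation}\label{Ksyl}
K(\omega',w\omega)-K(w\omega',\omega)=-g(\omega')^\dagger g(\omega)-\overline{\phi(w\omega')}\,\phi(\omega).
\end{equation}

Call a subspace $V\subset\mathcal H$ \emph{invariant} if $wV\subset V$. Evaluate $\phi,\phi',g$ on a basis of $V$, let $M$ be the Gram matrix of $K$ and $\tau=\det M$, and set
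\[
\F(V)=(-1)^{\dim V}\frac{\bar\tau}{\tau}\,(u_0+\phi'M^{-1}g^\dagger),\qquad \F(0)=u_0 .
\]
This does not depend on the basis.

\begin{lemma}\label{lip}
On invariant subspaces $\tau\ne0$. The map $\F$ is bounded and Lipschitz on the set of invariant subspaces of each dimension, uniformly in $(x,t)$.
\end{lemma}

\begin{proof}
By \eqref{Ksyl}, $M$ satisfies \eqref{syl}, where $\Gamma$ is the matrix of $w$ on $V$. Suppose that $\tau=0$, and fix a point $(x_0,t_0)$. Proposition~\ref{DT}(a) gives $\omega\ne0$ with $w\omega=w_0\omega$, $\phi(\omega)=0$ and $g(\omega)=0$ there. Multiply $\omega_j$ by $e^{\ii\chi(x-x_0)}$ for $j\geq1$. The resulting $(\phi,g)$ solves the $x$-part of \eqref{lax} with zero initial value, so it vanishes identically. The functions $x^ke^{\ii\chi_jx}$ are independent, so $\omega_j=0$ for $j\ge1$. Since $\omega_0$ is at most a simple pole, $g(\omega)=0$ then gives $\omega_0=0$, a contradiction.

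The invariant subspaces form a compact subset of the Grassmannian, and $\F$ is smooth near it. The variables $x,t$ enter $\F$ only through the $e^{\ii\theta_\mu}$. This proves the second claim.
\end{proof}

For $1\le l\le N$, let $\omega^{(l)}$ be the principal part of $\big(f_j/(w-w_0)^l\big)_{j\in J}$. These vectors form a Jordan chain of $w$, and their span $V(x,t)$ is invariant. Their images under $(\phi,g)$ solve \eqref{lax}, with $\phi_x=\phi'$. By Proposition~\ref{DT} and Lemma~\ref{lip},
\begin{equation}\label{sol}
u=\F(V(x,t))
\end{equation}
is a smooth bounded solution of \eqref{eq}. We call it the \emph{mixed solution of order $N$}. By the residue theorem, its DT data are the first $N$ Taylor coefficients at $w_0$ of the vector solution
\begin{equation}\label{vec}
\sum_{R(\chi)=w}\frac{f(\chi)}{R'(\chi)}\,(1,G(\chi))+C_0\,(0,h),
\end{equation}
where $f=f_j$ on sheet $j$ and sheets outside $J$ are omitted.

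The next lemma removes a simple pole from $V$. For $j\ge1$, let $B_j$ act as $B_j(\chi)=(\chi-\chi_j)/(\chi-\bar\chi_j)$ on all sheets $i\ge1$, and as the identity on sheet $0$. Let $B_0$ act as $(w-w_0)/(w-\bar w_0)$ on sheet $0$, and as the identity elsewhere. For $j\geq1$, let $\hat D_j$ be the unitary matrix that multiplies each row $a_\mu$ by $B_j(k_\mu)$ and fixes their orthogonal complement. Put $D_j=(\bar\chi_j/\chi_j)\hat D_j$ and $D_0=1$. These constant unitary matrices commute and are symmetries of \eqref{eq}.

\begin{lemma}\label{strip}
If $V$ is invariant and contains $s_j^{-1}$, then $\F(V)=\F(B_jV)D_j$.
\end{lemma}

\begin{proof}
The operator $B_j$ commutes with $w$, and its kernel is spanned by $s_j^{-1}$. Take this as the first basis vector of $V$. The row $u_0+\phi'M^{-1}g^\dagger$ is the Schur complement of $M$ in $\left(\begin{smallmatrix}M&g^\dagger\\-\phi'&u_0\end{smallmatrix}\right)$, so we may eliminate the first pivot first. For $j\ge1$ use
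\[
\frac1{\chi-\eta}-\frac{\chi_j-\bar\chi_j}{(\chi_j-\eta)(\chi-\bar\chi_j)}=\frac{B_j(\chi)\overline{B_j(\bar\eta)}}{\chi-\eta},
\]
together with its value at $\chi=k_\mu$ and its leading term as $\eta\to\infty$. The four blocks become
\[
K(B_j\omega',B_j\omega),\qquad g(B_j\omega')^\dagger\hat D_j,\qquad-\phi'(B_j\omega),\qquad u_0\hat D_j .
\]
The pivot $\chi_j/(\chi_j-\bar\chi_j)$ contributes $\bar\chi_j/\chi_j$ to $(-1)^{\dim V}\bar\tau/\tau$. For $j=0$, use the same identity in the variable $w$. Then $u_0$ and $\phi'$ are unchanged, and the pivot is imaginary and contributes $1$.
\end{proof}

An \emph{elementary wave} is $\F(V')$ times a constant unitary matrix, where $V'$ is spanned by constant combinations of the vectors $Z_js_j^{-1}$. It is an exact solution with $\Gamma=w_0\cdot1$ and contains no polynomial factors. One vector with two terms gives a fundamental breather, or a dark--bright soliton if sheet $0$ is involved. By the two lemmas, $\F(V')$ then tends exponentially to $u_0D_i$ and $u_0D_j$ on the two sides of a line $|Z_i/Z_j|=\mathrm{const}$. One vector with three terms gives a resonant Y-shaped junction of three such waves, as in \cite{GR}.

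We now compute the position of $V(x,t)$ in the Grassmannian. Let $W$ be the matrix whose entry in row $(j,k)$ and column $l$ is the coefficient of $s_j^{-k}$ in $\omega^{(l)}$, with rows in lexicographic order. An \emph{occupation vector} is a tuple $p=(p_j)_{j\in J}$ of nonnegative integers with $|p|=\sum p_j=N$. Its \emph{standard minor} uses the rows $(j,k)$ with $k\le p_j$. Write $e_j$ for the unit vectors and $Z^p=\prod Z_j^{p_j}$, and define $B^p$ and $D^p$ likewise. Put
\[
r=\Lambda+|X|+|t|,\qquad y_j=L_j^{m_j}/b_j,\qquad
Y_{ij}=\begin{cases}y_j-y_i,&m_i=m_j,\\ y_j,&m_i<m_j,\end{cases}\quad(i<j),
\]
and
\begin{align}
d(p)&=\sum_j(m_j-1)\frac{p_j(p_j+1)}2+\sum_{i<j}\max(m_i,m_j)\,p_ip_j,\label{deg}\\
W_p&=\gamma_pZ^p\prod_j\Big(\frac{L_j^{m_j-1}}{b_j}\Big)^{p_j(p_j+1)/2}\prod_{i<j}Y_{ij}^{p_ip_j},\label{Wp}\\
\gamma_p&=\prod_j\Big(m_j^{p_j(p_j-1)/2}\prod_{k=0}^{p_j-1}k!\Big)\Big/\prod_{l=1}^N(m_{(l)}l-1)!\,.\nonumber
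\end{align}
Here $0^0=1$, and $m_{(1)}\le\dots\le m_{(N)}$ lists each $m_j$ exactly $p_j$ times.

\begin{lemma}\label{minors}
The standard minor equals $W_p+O(|Z^p|r^{d(p)-1})$. Any other minor with $p_j$ rows from each sheet $j$ is $O(|Z^p|r^{d(p)-\nu})$, where $\nu\ge1$ is the excess of the sum of its row indices $k$ over $\sum p_j(p_j+1)/2$.
\end{lemma}

\begin{proof}
Since $L_j$ and $T_j$ are $O(r)$, \eqref{data} gives
\[
W_{(j,k),l}=\frac{Z_j}{b_j^l}\Big(\frac{L_j^{m_jl-k}}{(m_jl-k)!}+O(r^{m_jl-k-1})\Big)\qquad(k\le m_jl),
\]
and the entry vanishes for $k>m_jl$. Consider a term of a minor in which column $l$ is matched with sheet $j(l)$. It is $O(|Z^p|r^{\sum_lm_{j(l)}l-\sum k})$. By the rearrangement inequality, $\sum_lm_{j(l)}l$ is largest exactly when $m_{j(l)}$ is nondecreasing. Its maximum is $d(p)+\sum p_j(p_j+1)/2$. This proves the bound. It also shows that the leading part of the standard minor is a product of diagonal blocks, one for each multiplicity $m$.

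Suppose that the block of $m$ starts after column $l_0$. Its leading entries are
\[
\frac{Z_j}{(ml-1)!}\,\partial_{L_j}^{k-1}\big(F_j\,y_j^{\,l-l_0-1}\big),\qquad F_j=L_j^{m-1}y_j^{l_0}/b_j .
\]
By the product and chain rules, these derivatives are triangular combinations of the $\partial_{y_j}^{k-1}y_j^{\,l-l_0-1}$. The coefficients do not depend on $l$, and the diagonal ones are $F_j(mL_j^{m-1}/b_j)^{k-1}$. What remains is the confluent Vandermonde determinant $\prod_j\prod_{k<p_j}k!\,\prod_{i<j}(y_j-y_i)^{p_ip_j}$ over the sheets of the block. Multiplying the blocks gives \eqref{Wp}.
\end{proof}

The growth rates $\xi_j=\ln|Z_j|$ are
\[
\xi_0=\Lambda\kappa_0,\qquad \xi_j=\Lambda\kappa_j-X\im\chi_j+t\im\chi_j^2\quad(j\ge1).
\]
Their gradients in $(X,t)$ are distinct. The \emph{web} is the set of points where $\max_{j\in J}\xi_j$ is attained more than once.

Both $\xi_j$ and $L_j$ are linear forms in $(\Lambda,X,t)$. A \emph{direction} is a point $\Omega$ of the compact set $\{\Lambda\ge0,\ r=1\}$. Directions with $\Lambda>0$ describe the limit of large separation. Those with $\Lambda=0$ describe the far field, including that of a fixed solution. Let $S=S(\Omega)$ be the set of $j\in J$ for which $\xi_j(\Omega)$ is largest. We call $\Omega$ \emph{regular} if $\#S=1$, or if at $\Omega$
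\begin{equation}\label{reg}
L_j\ne0\quad(j\in S,\ m_j\ge2),\qquad y_i\ne y_j\quad(i\ne j\text{ in }S,\ m_i=m_j).
\end{equation}
``Near $\Omega$'' means that $\Lambda\geq1$ and $(\Lambda,X,t)/r$ lies in a sufficiently small neighbourhood of $\Omega$. Constants in the estimates do not depend on $\Lambda,X,t$.

For $p$ supported in $S$, and for $i\neq j$ in $S$ with $p_i\ge1$, put
\[
H(p)=\sum_jp_j\xi_j+d(p)\ln r,\qquad
z_{ij}=(-1)^{\sum_{\min(i,j)<l\le\max(i,j)}(p-e_i)_l}\;\frac{W_{p-e_i+e_j}}{W_p}.
\]

\begin{theorem}\label{main}
Let $\Omega$ be regular. Near $\Omega$ the solution \eqref{sol} has the following form.

(a) If $S=\{j\}$, then $u=u^{(j)}+O(e^{-cr})$ for some $c>0$, where $u^{(j)}$ is the solution with $J$ replaced by $\{j\}$.

(b) Let $\delta=1$ if $\#S=2$, and $\delta=\frac12$ if $\#S\ge3$. At a point $(x_*,t_*)$, choose $p$ maximizing $H$. Draw an arrow $i\to j$ whenever
\[
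H(p-e_i+e_j)>H(p)-\delta\ln r .
\]
Let $I$ be the set of tails of arrows, let $p^0=p-\sum_{i\in I}e_i$, and define $\beta_j\neq0$ by $B^{p^0}s_j^{-p_j^0-1}=\beta_js_j^{-1}$. Then no head of an arrow lies in $I$, and on a disc of any fixed radius about $(x_*,t_*)$,
\begin{equation}\label{approx}
u=\F\Big(\spn\Big\{\beta_is_i^{-1}+\sum_{j:\,i\to j}z_{ij}\beta_js_j^{-1}:\ i\in I\Big\}\Big)D^{p^0}+O(r^{-\delta}).
\end{equation}
In $z_{ij}$ the quantities $L_l$ are frozen at $(x_*,t_*)$, so the main term is an elementary wave.

If every direction is regular, these estimates cover the whole plane, uniformly for $\Lambda\ge1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lip}, the error bounds are trivial for bounded $r$.

(a) The rows $(j,m_jl)$, $1\le l\le N$, form a triangular block with diagonal entries $Z_jb_j^{-l}$. Its inverse is $O(r^C/|Z_j|)$ for some $C$. The rows of the other sheets are $O(|Z_j|e^{-2cr})$ for some $c>0$. Deleting them therefore moves $V$ by $O(e^{-cr})$, and Lemma~\ref{lip} applies.

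(b) Suppose that $i\to j\to l$. The quadratic polynomial $d$ has Hessian $d_{jj}=m_j-1$ and $d_{ij}=\max(m_i,m_j)$ for $i\neq j$. Hence
\[
H(p-e_i+e_l)-H(p)>(d_{ij}+d_{jl}-d_{jj}-d_{il}-2\delta)\ln r .
\]
Now $d_{ij}+d_{jl}\ge m_j+\max(m_i,m_l)$. So $d_{ij}+d_{jl}-d_{jj}-d_{il}$ is at least $1$. It is at least $2$ if $l=i$, which is forced when $\#S=2$. The right side is thus nonnegative, contradicting the choice of $p$. So no head is a tail.

By \eqref{reg} and homogeneity, $|W_{p'}|$ is comparable to $e^{H(p')}$ near $\Omega$, for every $p'$ supported in $S$. On the disc, $p$ maximizes $H$ up to $O(1)$. Since $d\ge0$, we also have $|W_p|\ge c\,e^{N\max\xi_j}$. Lemma~\ref{minors} now gives three estimates:
\begin{itemize}
\item a standard minor supported in $S$ equals $W_{p'}(1+O(r^{-1}))=O(|W_p|)$;
\item any other minor supported in $S$ is $O(|W_p|/r)$;
\item a minor containing a row from outside $S$ is $O(|W_p|e^{-cr})$.
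\end{itemize}

Normalize the basis of $V$ so that the standard rows of $p$ form the identity matrix. By Cramer's rule, each remaining entry is a minor with one row replaced, divided by the standard minor of $p$. Such a replacement yields a standard minor only if it exchanges $(i,p_i)$ for $(j,p_j+1)$ with $j\ne i$. For $i,j\in S$ that entry is $z_{ij}+O(r^{-1})$, the sign coming from reordering the rows. All other entries are $O(r^{-1})$.

If there is no arrow $i\to j$, then $z_{ij}=O(r^{-\delta})$. Freezing the $L_l$ changes $z_{ij}$ by $O(r^{-1})$. Therefore $V$ is within $O(r^{-\delta})$ of
\[
V^\flat=\spn\{s_j^{-k}:k\le p^0_j\}+\spn\Big\{s_i^{-p^0_i-1}+\sum_{j:\,i\to j}z_{ij}s_j^{-p^0_j-1}:\ i\in I\Big\}.
\]
Here we used $p_j=p_j^0$ for every head $j$. Since $w-w_0$ lowers pole orders, $V^\flat$ is invariant. Lemma~\ref{lip} gives $u=\F(V^\flat)+O(r^{-\delta})$. Applying Lemma~\ref{strip} $|p^0|$ times gives $\F(V^\flat)=\F(B^{p^0}V^\flat)D^{p^0}$, which is \eqref{approx}. Each $z_{ij}$ is now a constant times $Z_j/Z_i$, so the main term is elementary.

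The last assertion follows from compactness of the set of directions.
\end{proof}

Explicitly, $\beta_0=(w_0-\bar w_0)^{-p_0^0}$ and $\beta_j=(\chi_j-\bar\chi_j)^{-p_j^0}\prod_{l\ge1,\,l\ne j}B_l(\chi_j)^{p_l^0}$ for $j\geq1$. Thus \eqref{approx} determines all positions and phases. The theorem allows any number of sheets in $S$. We spell out the three cases that make up a generic web.

\medskip
(i) \emph{Cells: rogue waves.} If $m_j=1$, then $u^{(j)}=u_0D_j^N$ by Lemma~\ref{strip}. If $m_j\ge2$, the coefficient of each $a_\mu e^{\ii\theta_\mu}$ in $u^{(j)}$ is a rational function of $(X-\Lambda X_j,\,t-\Lambda t_j)$. With $d_j=(m_j-1)N(N+1)/2$, its tail is
\begin{equation}\label{tail}
u^{(j)}=\sum_\mu a_\mu e^{\ii\theta_\mu}D_j^N\Big(1+2\ii\im\frac{d_jk_\mu}{\chi_j(\chi_j-k_\mu)L_j}\Big)+O(|L_j|^{-2}).
\end{equation}

To see this, note that $|T_j|=O(|L_j|)$, so Lemma~\ref{minors} for one sheet holds with $|L_j|$ in place of $r$. Row $k+1$ of $W$ is the derivative of row $k$ with respect to $L_j$, at fixed $Z_j,T_j$. So the minor with rows $1,\dots,N-1,N+1$ is the derivative of the standard minor. Every other one-row replacement has excess $\nu\ge2$. Up to $O(|L_j|^{-2})$, $V$ is therefore the invariant subspace spanned by $s^{-1},\dots,s^{1-N}$ and $s^{-N}+\varepsilon s^{-N-1}$, where $\varepsilon=d_j/L_j$.

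Lemma~\ref{strip} reduces this subspace to the line through $s^{-1}+\varepsilon s^{-2}$, with the same error. On that line,
\[
-\bar\tau/\tau=(\bar\chi_j/\chi_j)\big(1-2\ii\im(\varepsilon/\chi_j)\big)+O(|\varepsilon|^2).
\]
The coefficient of $a_\mu e^{\ii\theta_\mu}$ in $\tau u_0+\phi'g^\dagger$ is obtained from $\tau$ by multiplying the kernel $\chi/(\chi-\eta)$ by $(\chi-k_\mu)/(\eta-k_\mu)$. Its ratio to $\tau$ is $B_j(k_\mu)\big(1+2\ii\im\frac{\varepsilon}{\chi_j-k_\mu}\big)+O(|\varepsilon|^2)$. This proves \eqref{tail}.

Some $k_\mu$ is nonzero, because $(A-\chi)/\chi^2$ has no nonreal critical point. Hence $u^{(j)}$ is a nontrivial RW, localized in space and time. For large $\Lambda$, every multiple root whose centre lies inside its own cell contributes its own RW.

\medskip
(ii) \emph{Edges: trains of $N$ waves.} Let $S=\{i,j\}$ and $p^{(k)}=ke_i+(N-k)e_j$. By \eqref{deg}, $H(p^{(k)})=H(p^{(k-1)})$ on the curve
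\begin{equation}\label{train}
\begin{gathered}
\xi_i-\xi_j+n_k\ln r=0,\qquad k=1,\dots,N,\\
n_k=(m_i-1)k-(m_j-1)(N+1-k)+\max(m_i,m_j)(N+1-2k).
\end{gathered}
\end{equation}
These coefficients satisfy
\[
n_k-n_{k+1}=2+|m_i-m_j|>0,
\]
so every $p^{(k)}$ dominates in turn. By Theorem~\ref{main}, the edge carries exactly $N$ breathers or dark--bright solitons, within a bounded distance of the curves \eqref{train}. They separate the plane waves $u_0D_i^kD_j^{N-k}$, and the error is $O(r^{-1})$.

\medskip
(iii) \emph{Vertices: honeycombs.} Let $\Omega$ be regular with $\Lambda>0$. Suppose that $S$ consists of three sheets whose gradients $\nabla\xi_j$ are not collinear points. Near $\Omega$ we have $\ln r=\ln\Lambda+O(1)$, so Theorem~\ref{main} and its proof hold with $\Lambda$ in place of $r$. Let $m_*$ be the median of the three multiplicities, and put
\[
\ell_j=1+|m_j-m_*|,\qquad
\zeta_j=\frac{\xi_j}{\ln\Lambda}+m_j-1+\frac{(N-1)(m_j+\ell_j-1)}2 .
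\]
Taken modulo $(1,1,1)$, $\zeta=(\zeta_j)_{j\in S}$ is an affine coordinate on the plane.

\begin{theorem}\label{honey}
As $\Lambda\to\infty$, the solution near $\Omega$ is, up to $O(\Lambda^{-1/2})$, a network of breathers or dark--bright solitons with exactly $N^2$ junctions. The junctions lie within a bounded distance in the $(x,t)$ plane of the points $\zeta\equiv(\ell_jp_j')$, where $p'\in\mathbb Z_{\ge0}^S$ and $|p'|$ is $N-1$ or $N-2$.

The $N(N+1)/2$ junctions with $|p'|=N-1$ are Y-shaped resonances oriented like the vertex of the web. The $N(N-1)/2$ junctions with $|p'|=N-2$ have the opposite orientation, which exchanges fusion and fission.

The network encloses $(N-1)(N-2)/2$ congruent hexagons. Their sides are the vectors $\pm\ell_je_j$ in the coordinate $\zeta$, and so have length of order $\ln\Lambda$.
\end{theorem}

\begin{proof}
The median lies between any two of the three multiplicities. Hence, for $i\ne j$,
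\[
\max(m_i,m_j)=\tfrac12(m_i+\ell_i-1)+\tfrac12(m_j+\ell_j-1).
\]
Substituting this into \eqref{deg} and using $|p|=N$ gives
\[
\frac{H(p)}{\ln\Lambda}=\sum_{j\in S}\ \sum_{k=0}^{p_j-1}(\zeta_j-k\ell_j).
\]
Maximizing $H$ thus means selecting the $N$ largest members of three decreasing arithmetic progressions. So $p$ is maximal if and only if there is a threshold $\theta$ with
\[
\ell_j(p_j-1)\le\zeta_j-\theta\le\ell_jp_j\qquad(j\in S),
\]
the left inequality being omitted when $p_j=0$. The region of $p$ is therefore the projection of a box along $(1,1,1)$. It is bounded exactly when all $p_j\ge1$, and is then the stated hexagon. There are $\binom{N-1}2$ such $p$.

Three regions meet exactly where each progression has a member equal to the threshold and one or two of these members are selected. This gives the two families of points $\zeta\equiv(\ell_jp_j')$ and their counts.

As no head is a tail, the arrows of Theorem~\ref{main} form one of four patterns. With no arrow, \eqref{approx} is the plane wave $u_0D^p$. With one arrow, it is a single wave along the boundary of two regions. With arrows $i\to j$ and $i\to l$, it is a Y-shaped resonance, whose three coordinates are proportional to $Z_i,Z_j,Z_l$. This pattern occurs at the points with $|p'|=N-1$.

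At the points with $|p'|=N-2$ the arrows are $i\to l$ and $j\to l$. The subspace in \eqref{approx} is then a plane whose three minors are proportional to $Z_iZ_j$, $Z_iZ_l$, $Z_jZ_l$. Where two of them dominate, Lemmas~\ref{lip} and \ref{strip} reduce it to a single wave. Its legs therefore follow the corners of $\max(-\xi_i,-\xi_j,-\xi_l)$, up to translation, and point in the opposite directions.
\end{proof}

It remains to decide which webs occur. The existence of one root of multiplicity $n+1$ was proved in \cite{LinL}. The classical Hermite--Biehler phase argument shows that \eqref{count} is the only restriction.

\begin{theorem}\label{real}
(a) Let $\chi_j$ be distinct points of the upper half-plane, and let $m_j$ be positive integers with $\sum m_j=n+1$. If $\Theta=\sum m_j(\pi-\arg\chi_j)<\pi$, then there are a plane wave with $n'=n$ and a nonreal $w_0$ for which $R=w_0$ has exactly these roots and multiplicities.

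(b) Take any affine functions on the plane with distinct gradients, labelled by positive integers $m_j$ with $\sum m_j\le n+1$. After a change $X\to X+ct$, the corner set of their maximum is the web of a mixed solution with these multiplicities, for every $N$.

(c) In (a) and (b), an arbitrarily small change of the roots and centres makes every direction regular.
\end{theorem}

\begin{proof}
(a) Put $\nu_j=\im\chi_j$, $P=\prod(\chi-\chi_j)^{m_j}$ and $w_0=e^{\ii\Theta}\sin\Theta/\sum m_j\nu_j$. On the real line, $\vartheta=\arg P$ increases from $-(n+1)\pi$ to $0$, with $\vartheta'>0$ and $\vartheta(0)=-\Theta$. The real polynomial $\im(w_0P)$ therefore vanishes at $0$ and at $n$ distinct negative points $k_\mu$. It equals $(\im w_0)\,\chi Q$, where $Q=\prod(\chi-k_\mu)$. For real $\chi$,
\[
\tilde R:=w_0-\frac{w_0P}{\chi Q}=\re w_0-\im w_0\,\cot(\vartheta+\Theta).
\]
So $\tilde R$ is a real rational function with simple poles at $0$ and the $k_\mu$, and with residues $-\im w_0/\vartheta'<0$.

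At infinity $\tilde R\sim C/\chi$, where $C=w_0(\sum m_j\chi_j-\sum k_\mu)$ is real. Taking the imaginary part of $C/w_0$ gives $C=-1$. Choose orthogonal rows with
\[
|a_\mu|^2=-k_\mu\im w_0/\vartheta'(k_\mu)>0 .
\]
Then $R$ and $\tilde R$ have the same residue at each $k_\mu$, and both behave like $-1/\chi$ at infinity. Hence $R=\tilde R$.

(b) Adding a common linear function does not change the corner set, so we may assume that all $X$-derivatives are negative. Each gradient is then $(-\im\chi_j,\im\chi_j^2)$ for a unique $\chi_j$ in the upper half-plane. Add further roots, outside $J$, to make $\sum m_j=n+1$. Replacing every $\chi_j$ by $\chi_j-c/2$ replaces $X$ by $X+ct$ in $\xi_j$, and makes $\Theta<\pi$ for large $c$. Apply (a), and match the constant terms with the $\kappa_j$.

(c) First let $\Lambda=0$. Then all $L_j\ne0$. Since $R-w_0=-w_0P/(\chi Q)$, we have
\[
b_j=2\ii\,\frac{w_0}{\bar w_0}\,\im w_0\;(2\ii\nu_j)^{-m_j}\prod_{l\ne j}B_l(\chi_j)^{m_l}.
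\]
For $m_i=m_j=m$, the equality $|B_i(\chi_j)|=|B_j(\chi_i)|$ gives
\[
\Big|\frac{y_i}{y_j}\Big|=\Big(\frac{\xi_i^2+4\nu_i^4t^2}{\xi_j^2+4\nu_j^4t^2}\Big)^{m/2}\prod_{l\ne i,j}\Big|\frac{B_l(\chi_j)}{B_l(\chi_i)}\Big|^{m_l}.
\]
Evaluate this on the line $\xi_i=\xi_j$, which is spanned by $(X,t)=(\im(\chi_i^2-\chi_j^2),\nu_i-\nu_j)$. The result is real-analytic on the connected set of configurations of distinct points in the upper half-plane. Its first factor differs from $1$ when $\nu_i\ne\nu_j$, and its second tends to $1$ as the other roots recede. So it is not identically $1$. On an open dense set of roots, all directions with $\Lambda=0$ are therefore regular.

For $\Lambda>0$, scale to $\Lambda=1$. Condition \eqref{reg} can fail only if one of finitely many affine functions, $L_j$ or $L_i-\varkappa L_j$ with $\varkappa^m=b_i/b_j$, vanishes on one of finitely many lines. The image of such a line is a line or a point in $\mathbb C$. Moving centre $j$ adds an arbitrary complex constant to $L_j$ and leaves the web fixed. So almost all centres avoid these zeros.
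\end{proof}

Suppose that $n\ge2$, and that exactly two sheets tie on each edge and three at each vertex. By Euler's formula and \eqref{count}, the web has at most $2n-3$ vertices. Equality holds when there are $n+1$ cells of which only three are unbounded. By Theorems~\ref{honey} and \ref{real}, the largest number of junctions for such webs with all directions regular is exactly $(2n-3)N^2$. Table 1 lists all nontrivial multiplicity patterns for three components.

\begin{center}
{\footnotesize Table 1. Multiplicity patterns of the mixed solutions for $n=3$\\[2mm]
\begin{tabular}{llll}
\hline
$(m_j)_{j\in J}$&Generic web&RW cells, at most&Fine structure\\
\hline
$(2),(3),(4)$&empty&1&one rational RW\\
$(1,1)$&one line&0&$N$ waves, spacing factor 2\\
$(1,2)$&one line&1&$N$ waves, spacing factor 3\\
$(1,3)$&one line&1&$N$ waves, spacing factor 4\\
$(2,2)$&one line&2&$N$ waves, spacing factor 2\\
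$(1,1,1)$&one vertex&0&honeycomb with $\ell=(1,1,1)$\\
$(1,1,2)$&one vertex&1&honeycomb with $\ell=(1,1,2)$\\
$(1,1,1,1)$&up to three vertices&0&up to $3N^2$ junctions\\
\hline
\end{tabular}}
\end{center}

For example, take
\[
(k_1,k_2,k_3)=(-5,-7,-12),\qquad(|a_1|^2,|a_2|^2,|a_3|^2)=(\tfrac5{14},\tfrac12,\tfrac{36}7).
\]
With $y=\chi+6$ we get $R=-\frac{y}{7(y^2-1)}-\frac{6y}{7(y^2-36)}$. The equation $R=\ii/10$ has the two double roots $y=2\ii$ and $y=3\ii$, and the web is a line $x=\mathrm{const}$. One eigenvalue thus produces two different $N$th-order RWs, on opposite sides of a wall of $N$ breathers.

Finally, we locate the solutions of \cite{XC}. Their seed has $n'=1$, $a_1=(d_1,d_2,d_3)/\sqrt3$ and $k_1=-2A$, where the $d_\mu$ now denote their background amplitudes. Their eigenvalue is $w_0=-\ii/(2A)$, with the double root $\chi_1=-(1+\ii)A$. Up to a scalar factor, their vector solution is \eqref{vec}, with $C_0h$ proportional to $(-\alpha d_2-\beta d_3,\alpha d_1,\beta d_1)^T$. So only the patterns $(2)$ and $(1,2)$ appear. In the second, the web is the line $Ax=\ln|C_0/C_1|$, which quantifies the separation seen there for small $\alpha,\beta$. By \eqref{train}, as $t\to\pm\infty$ the solitons lie at
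\[
Ax=-(2N+2-3k)\ln|t|+O(1),\qquad k=1,\dots,N .
\]

By \eqref{new}, each of these solutions takes values in the fixed plane spanned by $a_1$ and $h^\dagger$. A component shows a breather if $d_\mu h_\mu\ne0$, a bright soliton if only $h_\mu\ne0$, and the amplitude-varying soliton of \cite{XC} if only $d_\mu\ne0$. Since $\sum d_\mu h_\mu=0$, the number of breather components is $0$, $2$ or $3$. When no component vanishes, this gives exactly types 2--6. They are thus unitary rotations of one two-component family.

On the same seed, any nonreal $w_0$ with $\re w_0\ne0$ gives two simple roots. They satisfy $(\chi_1+A)(\chi_2+A)=-A^2$ and $\chi_1+\chi_2+2A=-1/w_0$, so their real parts differ. Together with sheet $0$ they form a trivalent vertex. Honeycombs therefore occur on this background too, already for $n=2$.

\section{Conclusion}

We have extended the mixed solutions of \cite{XC} to all numbers of components, all plane waves and all root multiplicities, and resolved them at every order with uniform error bounds. Their structure is governed by a planar web and by the quadratic polynomial \eqref{deg}. Cells hold RWs, edges carry trains of $N$ waves, and trivalent vertices open into honeycombs. Up to a Galilean change of coordinates, $\sum m_j\le n+1$ is the only constraint on the web.

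The results concern one Jordan chain at one eigenvalue, with nonvanishing germs $c_j$ and a constant vector $h$, as in \cite{XC}. We have not treated directions where \eqref{reg} fails, several Jordan chains, or the stability of the webs under perturbation.

\begin{thebibliography}{99}
\bibitem{Sch} C. Schiebold, Asymptotics for the multiple pole solutions of the nonlinear Schr\"odinger equation, Nonlinearity 30 (2017) 2930.
\bibitem{Bar} F. Baronio, A. Degasperis, M. Conforti, S. Wabnitz, Solutions of the vector nonlinear Schr\"odinger equations: evidence for deterministic rogue waves, Phys. Rev. Lett. 109 (2012) 044102.
\bibitem{MQG} G. Mu, Z. Qin, R. Grimshaw, Dynamics of rogue waves on a multi-soliton background in a vector nonlinear Schr\"odinger equation, arXiv:1404.2988.
\bibitem{Weng} W. Weng, G. Zhang, S. Chen, Z. Zhou, Z. Yan, Vector semi-rational rogon-solitons and asymptotic analysis for any multi-component Hirota equations with mixed backgrounds, Commun. Theor. Phys. 74 (2022).
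\bibitem{GR} A. Gelash, A. Raskovalov, Vector breathers in the Manakov system, arXiv:2211.07014.
\bibitem{BW} L.-J. Bo, X.-B. Wang, Resonance interaction of vector breathers and exotic dynamics in the coupled Hirota equation, arXiv:2610.23723.
\bibitem{MD} H. C. Morris, R. K. Dodd, The two component derivative nonlinear Schr\"odinger equation, Phys. Scr. 20 (1979) 505.
\bibitem{LL} L. Ling, Q. P. Liu, Darboux transformation for a two-component derivative nonlinear Schr\"odinger equation, J. Phys. A 43 (2010) 434023.
\bibitem{XC} T. Xu, Y. Chen, Mixed interactions of localized waves in the three-component coupled derivative nonlinear Schr\"odinger equations, arXiv:1711.00664.
\bibitem{LinL} H. Lin, L. Ling, Rogue wave pattern of multi-component derivative nonlinear Schr\"odinger equations, arXiv:2312.12203.
\bibitem{ZLY} G. Zhang, L. Ling, Z. Yan, Higher-order vector Peregrine solitons and asymptotic estimates for the multi-component nonlinear Schr\"odinger equations, arXiv:2012.15603.
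\bibitem{DLL} Z. Deng, H. Lin, L. Ling, Coexistence of two distinct rogue wave patterns in the coupled nonlinear Schr\"odinger equation, arXiv:2604.26757.
\bibitem{BK} G. Biondini, Y. Kodama, On a family of solutions of the Kadomtsev--Petviashvili equation which also satisfy the Toda lattice hierarchy, J. Phys. A 36 (2003) 10519.
\bibitem{DM} A. Dimakis, F. M\"uller-Hoissen, KP line solitons and Tamari lattices, J. Phys. A 44 (2011) 025203.
\bibitem{KW} Y. Kodama, L. Williams, KP solitons and total positivity for the Grassmannian, Invent. Math. 198 (2014) 637.
\bibitem{KT} A. Knutson, T. Tao, The honeycomb model of $GL_n(\mathbb C)$ tensor products I, J. Amer. Math. Soc. 12 (1999) 1055.
\bibitem{GLL} B. Guo, L. Ling, Q. P. Liu, High-order solutions and generalized Darboux transformations of derivative nonlinear Schr\"odinger equations, Stud. Appl. Math. 130 (2013) 317.
\bibitem{Sak} A. L. Sakhnovich, Dressing procedure for solutions of non-linear equations and the method of operator identities, Inverse Problems 10 (1994) 699.
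\end{thebibliography}
\end{document}
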